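\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\bf QUANTUM DIRECT COMMUNICATION WITH MUTUAL AUTHENTICATION IN TWO TRANSMISSIONS AND WITH A MINIMAL KEY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We first give two attacks on quantum direct communication (QDC) with authentication. In the protocol of Yen \textit{et al.}, an authenticator who has authenticated the users faithfully can still read the whole message unnoticed. In any quantum protocol, however many rounds it has, an impostor succeeds with probability above $\eps$ unless the users' classical key has at least $2\log(1/\eps)$ bits. We then propose a protocol that meets this bound up to an additive constant. It delivers a secret message of any length $n$, authenticates each user to the other and renews the key, using one transmission in each direction and $2\lceil\log(1/\eps)\rceil+20$ key bits. It needs no direct link and no authenticated classical channel, runs on circuits of polynomial size, and is composably secure against all attacks, including those of the relay. In earlier unconditionally secure schemes, either the key length or the number of rounds grows with $n$. The same method authenticates a public message in a single transmission with a key length independent of $n$, which is impossible classically.
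\end{abstract}

\section{Introduction}

Quantum key distribution (QKD) \cite{BB84} and quantum direct communication (QDC) \cite{BF02,DLL03} protect a message only if each user knows who is at the other end of the line. Lee \textit{et al.} \cite{Lee06} therefore combined QDC with authentication by a third party, Trent. Zhang \textit{et al.} \cite{Zhang07} showed that Trent could read the message and proposed a repair. Yen \textit{et al.} \cite{Yen09} broke the repair and gave a protocol with mutual authentication based on entanglement swapping. They aimed to keep the message from Trent, to avoid exhausting the authentication keys, and to do without a direct quantum link or an authenticated classical channel. Their analysis treats a list of specific attacks. Later QDC proposals have combined authentication with untrusted measurement devices \cite{DP22}, or have obtained rates against collective attacks while assuming an authenticated channel \cite{SWB26}.

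The best guarantees against general attacks come from the theory of authentication. Let $n$ be the message length and $\eps$ the tolerated error, and take logarithms to base 2. Encryption with key recycling \cite{Por17,FS17} starts from a key at least as long as the message. QKD with Wegman--Carter tags \cite{WC81} needs only $O(\log n+\log(1/\eps))$ key bits, as does the verification of EPR pairs with the purity-testing codes of Barnum \textit{et al.} \cite{BCGST}. The interactive classical authentication of Gemmell and Naor \cite{GN93} removes the dependence on $n$, but takes about $\log^* n$ rounds. Naor, Segev and Smith \cite{NSS06} proved that its key length, $2\log(1/\eps)+O(1)$, is optimal among classical protocols. For quantum protocols the picture has been unclear. An early preprint \cite{Bar01} claimed that the factor 2 can be removed. Nikolopoulos and Fischlin \cite{NF20} asked whether quantum resources help at all, and found no advantage for a broad class of pure-state tags.

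In this paper we determine the optimal key length up to an additive constant, and attain it with the least possible interaction. We first show that every quantum protocol with a classical key needs $2\log(1/\eps)$ key bits (Theorem~\ref{thm:lower}). We then give a QDC protocol with mutual authentication that uses $2\log(1/\eps)+O(1)$ key bits and two transmissions, for every $n$ (Theorem~\ref{thm:main}). Finally, we authenticate a public message with a key of this length in one transmission (Theorem~\ref{thm:mac}), where a classical scheme needs at least $\log n$ bits. To our knowledge all three results are new.

Two ideas in the protocol come from other work. Aharonov \textit{et al.} \cite{AHL14} used quantum expanders to test arbitrarily many EPR pairs by sending a small control register over a \emph{trusted} quantum channel. De Lazzari \textit{et al.} \cite{DL26} observed, for classical tags, that a verifier can authenticate herself in return by disclosing the spent key. Our main addition is a stronger expansion property, under which the control register may cross the adversary's channel protected only by a quantum one-time pad. The key of that pad is the only key we use.

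Our results concern what is possible in principle. We assume that the users' devices are ideal and that each can run a quantum circuit of polynomial size. This circuit is public. It is sampled once, and has the required property except with exponentially small probability. Channel noise can be handled by an outer quantum error-correcting code, which does not affect security because the adversary could apply the encoder and decoder herself. We have not optimized the constants.

\section{Attacks by the authenticator and by an impostor}
\label{sec:attacks}

We begin by recalling how the protocol of Ref.~\cite{Yen09} sends a message without a direct link. Label the Bell states and the Pauli operators by $\F_2^2$, with $\ket{\phi^+}$ labelled $0$. After authentication Trent shares copies of $\ket{\phi^+}$ with each user. Two copies per user carry two message bits $m$.

(1) Trent makes two Bell measurements, each on the partner of one of Alice's qubits and the partner of one of Bob's. He announces the results $e_1,e_2$.

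(2) Alice applies the Pauli operator $m$ to her first qubit, measures her two qubits in the Bell basis and announces the result $o_A$.

(3) Bob measures his two qubits in the Bell basis, obtains $o_B$ and outputs $m=o_A+o_B+e_1+e_2$.

Now let Trent pair his four qubits the other way. He measures the two partners of Alice's qubits together, with result $u$, and the two partners of Bob's, with result $v$. This leaves Alice's qubits in the Bell state $u$ and Bob's in the Bell state $v$. He announces a uniform $e_1$ and $e_2=e_1+u+v$. Then $o_A=u+m$ and $o_B=v$. As in an honest run, $(e_1,e_2,o_A)$ is uniform and the relation in step (3) holds, so the users' records have exactly the honest distribution. Yet Trent learns $m=o_A+u$.

Some restriction on Trent is unavoidable. If he knows all of Bob's secrets and controls the channels, he can run Bob's program in any protocol. We therefore let Alice and Bob share a short key and count Trent as part of the adversary, Eve. In Sec.~\ref{sec:comm} we return to users who have registered only with Trent.

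Our second attack limits how short this key can be. It applies to any protocol with a bounded number of finite-dimensional quantum transmissions. As in the classical bound of Ref.~\cite{NSS06}, Eve controls the timing, so she may finish with Alice before she starts with Bob.

\begin{theorem}\label{thm:lower}
Suppose that Alice and Bob share only a classical key, equal to $k$ with probability $p_k$, and that Alice sends $m\in\{0,1\}$. Suppose that, without interference, Bob outputs $m$ with probability at least $1-\gamma>0$ for all $k$ and $m$. If no adversary can make him output $1-m$ with probability greater than $\eps$, then
\begin{equation}
\eps^2\ \ge\ (1-\gamma)^2\sum_k p_k^2 .
\end{equation}
In particular, the Shannon entropy of the key, and hence its length, is at least $2\log((1-\gamma)/\eps)$.
\end{theorem}

\begin{proof}
We use three results of Gutoski and Watrous \cite{GW07}, in the way they are used there to derive Kitaev's bound on coin flipping. Each holds for either party.
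\begin{itemize}
\item[(a)] A strategy is represented by a positive semidefinite operator, and a strategy with a final outcome $i$ by positive semidefinite operators $\{Q_i\}$. When $\{Q_i\}$ interacts with $\{R_j\}$, the outcomes are $(i,j)$ with probability $\Tr Q_iR_j$.
\item[(b)] Positive semidefinite operators $\{R_j\}$ represent a strategy with outcomes if and only if their sum represents a strategy.
\item[(c)] The largest probability with which $\{R_j\}$ can be forced to give outcome $j$ is the least $\eta$ such that $R_j\le\eta S$ for some strategy $S$ of the same party.
\end{itemize}
Let $Q_k$ represent Alice with key $k$ and message 0, and let $R_k$ represent Bob with key $k$ and output 0. Let $\eta>0$ be the largest probability with which Eve can make Bob output 0 without contacting Alice. She may do this while Alice holds message 1, so $\eta\le\eps$.

By (c), $\sum_kp_kR_k\le\eta S$ for some strategy $S$ in Bob's role. By (b), Eve can play that role with outcome operators $p_kR_k/\eta$, one for each $k$, and a remainder that completes their sum to $S$. Let her do so against Alice with message 0. If the key is $k$, she obtains outcome $k$ with probability $p_k\Tr(Q_kR_k)/\eta\ge p_k(1-\gamma)/\eta$. She then runs Alice's program against Bob, with this key and message 1. Hence $\eps\ge(1-\gamma)^2\sum_kp_k^2/\eta$, which gives the inequality. The last claim follows because the Shannon entropy is at least $-\log\sum_kp_k^2$.
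\end{proof}

Thus a perfectly correct scheme with $K$ keys can always be forged with probability $K^{-1/2}$. The $O(1/K)$ scaling claimed in Ref.~\cite{Bar01} therefore cannot hold against general attacks. The schemes of Ref.~\cite{BCGST} use more key and are consistent with the theorem.

\section{Quantum direct communication with a minimal key}

We use the standard composable notion of security \cite{PR22}. In the \emph{real experiment}, Eve controls all channels and their timing, and has unlimited quantum resources. She decides when Bob starts and chooses Alice's message $m$. Alice either rejects or outputs a new key $k'$. Bob either rejects or outputs a message and a new key. Eve sees these outputs, and she is also given the old key $k$ once both users have finished.

In the \emph{ideal experiment}, the transmissions and $k$ are produced by a simulator that sees neither $m$ nor $k'$. The simulator decides who accepts, subject to two rules: Alice can accept only after Bob has started, and Bob can accept only after Alice has accepted. If Alice accepts, she outputs a fresh uniform $k'$. If Bob accepts, he outputs $(m,k')$.

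A protocol is \emph{$\eps$-secure} if there is a simulator for which every Eve's final states in the two experiments are within trace distance $\eps$. This one condition covers secrecy, integrity, mutual authentication and the quality of the new key.

\begin{theorem}\label{thm:main}
For every $n\ge1$ and $0<\eps<1$ there is an $\eps$-secure protocol for $n$-bit messages whose old and new keys each have $2\lceil\log(1/\eps)\rceil+20$ bits. Bob sends $n+O(\log(n/\eps))$ qubits and Alice sends one classical reply. Without interference the protocol always succeeds. The users' circuits have size polynomial in $n$ and $\log(1/\eps)$.
\end{theorem}

By Theorem~\ref{thm:lower}, the key length is within 22 bits of the optimum. Two transmissions are necessary, since each user must hear from the other. We build the encoding in Sec.~\ref{sec:exp}, describe the protocol in Secs.~\ref{sec:auth} and \ref{sec:comm}, and prove its security in Sec.~\ref{sec:security}.

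\subsection{The scheme of twisted expanders}
\label{sec:exp}

Let $C$ be a control register of dimension $L=2^\ell$, with basis indexed by $\F_2^\ell$, and let $D$ be a data register of dimension $N=2^r$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $\|\cdot\|$ for the operator norm or the length of a vector, and $[\,\cdot\,]$ for the indicator of a condition.

Consider unitaries $U_{m,j}$ on $D$, with $m\in\{0,1\}^\mu$ and $j\in\F_2^\ell$. The index $m$ is needed only for Theorem~\ref{thm:mac}. For $\delta,z\in\F_2^\ell$ put
\begin{equation}\label{eq:Gamma}
\Gamma^{m',m}_{\delta,z}(F)=\frac1L\sum_j(-1)^{z\cdot j}\,U_{m',j+\delta}^\dagger F\,U_{m,j}-[m'=m,\ \delta=z=0]\,\frac{\Tr F}{N}\,I .
\end{equation}
We call the family a \emph{$\lambda$-twisted expander} if $\|\Gamma^{m',m}_{\delta,z}(F)\|_2\le\lambda\|F\|_2$ for all $m,m',\delta,z$ and $F$.

The case $m'=m$, $\delta=z=0$ defines an ordinary quantum expander. For those, $\lambda=O(L^{-1/2})$ is attained by Haar unitaries \cite{Has07,Pis14}, by samples from designs when $L$ grows with $N$ \cite{Lan24}, and by explicit circuits \cite{IJJS26}. We need all shifts and signs at once, with $L$ independent of $N$. The proof below adapts the Gaussian comparison of Pisier \cite{Pis14}, the moment method of Haagerup and Thorbj{\o}rnsen \cite{HT99}, and the transfer of moment bounds to designs \cite{Low09}.

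\begin{lemma}\label{lem:exp}
Let $\kappa\ge1$ be an integer, let $q=4(2\mu+2\ell+2r+\kappa+1)$, and suppose that $N\ge400q$. In time polynomial in $q$ one can sample a circuit for $\sum_{m,j}\ket{m,j}\bra{m,j}\otimes U_{m,j}$ such that $\{U_{m,j}\}$ is a $(20/\sqrt L)$-twisted expander with probability at least $1-2^{-\kappa}$.
\end{lemma}

\begin{proof}
Fix $m,m',\delta,z$ and write $f(j)=(m',j+\delta)$ and $g(j)=(m,j)$. Both maps are injective, and they agree either everywhere or nowhere. Let $\Pi$ project onto $N^{-1/2}\sum_x\ket{x,x}$, and set
\begin{equation}
T=\sum_j(-1)^{z\cdot j}\left(U_{f(j)}\otimes\overline{U}_{g(j)}-[f=g]\,\Pi\right).
\end{equation}
The map (\ref{eq:Gamma}) has matrix $T^\dagger/L$, so we want $\|T\|\le20\sqrt L$. We first take the unitaries to be independent and Haar distributed.

\emph{Comparison with Gaussians.} Let $G$ be an $N\times N$ matrix of independent complex Gaussians of mean 0 and variance $1/N$. In its polar decomposition $G=U|G|$, the unitary $U$ is Haar distributed and independent of $|G|$. Unitary invariance gives $\E|G|=\beta I$. Since $\E\Tr|G|^2=N$ and $\E\Tr|G|^4=2N$, H\"older's inequality gives $1\le\beta^{2/3}2^{1/3}$, that is, $\beta^2\ge1/2$.

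The operator $\E(|G|\otimes\overline{|G|})$ commutes with $W\otimes\overline W$ for every unitary $W$. Its eigenvalue on the range of $\Pi$ is $\E\Tr|G|^2/N=1$, so by Schur's lemma it equals $\Pi+\chi(I-\Pi)$ for some $\chi$. Taking traces gives $1+\chi(N^2-1)=\E(\Tr|G|)^2\ge N^2/2$, whence $\chi\ge0.49$.

Realize the $U_{m,j}$ as the unitary parts of independent copies $G_{m,j}$ of $G$, and define $T_G$ like $T$ with these copies in place of the unitaries. The expectation of $T_G$ given the unitaries is $\chi T$ if $f=g$, and $\beta^2T$ otherwise. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\E\Tr(T^\dagger T)^q\le0.49^{-2q}\,\E\Tr(T_G^\dagger T_G)^q .
\end{equation}

\emph{The Gaussian moment.} Expand the last trace as a sum over $j_1,\dots,j_{2q}$ and over matrix indices. Each of the $2q$ factors is the product of one Gaussian entry and one conjugated entry, minus its mean, because $\E(G\otimes\overline G)=\Pi$. Wick's formula gives a sum over permutations $\pi$ of the factors, in which the unconjugated entry of factor $i$ is paired with the conjugated entry of factor $\pi(i)$. Subtracting the means removes exactly the permutations with a fixed point.

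The term of $\pi$ vanishes unless paired entries come from the same matrix. If they do, the sum over matrix indices gives, up to sign, a weight $\omega(\pi)\ge0$ that does not depend on the $j_i$. As $f$ and $g$ are injective, $j_i$ then determines $j_{\pi(i)}$. A permutation without fixed points has at most $q$ cycles, so at most $L^q$ tuples $(j_i)$ contribute. The sum of $\omega(\pi)$ over \emph{all} permutations is the same moment for the single matrix $G\otimes\overline G$. Therefore
\begin{equation}\label{eq:wick}
\E\Tr(T_G^\dagger T_G)^q\le L^q\,\E\Tr|G\otimes\overline G|^{2q}\le L^qN^2\,\E\|G\|^{4q}.
\end{equation}
Write $G=(A+iB)/\sqrt2$, where $A$ and $B$ are real Gaussian matrices with entries of variance $1/N$. They satisfy $\Pr(\|A\|>2+t)\le e^{-Nt^2/2}$ for $t>0$ \cite[Theorem II.13]{DS01}. Hence
\[
\E(\|A\|-2)_+^{4q}\le(2/N)^{2q}(2q)!\le(4q/N)^{2q}\le0.1^{4q},
\]
and Minkowski's inequality gives $\E\|G\|^{4q}\le(2.1\sqrt2)^{4q}=8.82^{2q}$. With Eqs.~(\ref{eq:jensen}) and (\ref{eq:wick}) we obtain
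\begin{equation}\label{eq:moment}
\E\Tr(T^\dagger T)^q\le N^2(18\sqrt L)^{2q}.
\end{equation}

\emph{Passing to circuits.} The trace in Eq.~(\ref{eq:moment}) is a sum of at most $(2LN^2)^{2q}$ monomials with coefficients of modulus at most 1. Each has degree at most $2q$ in the entries of the unitaries and at most $2q$ in their conjugates. Put $\xi=(2LN^2)^{-2q}/(4q)$.

Random circuits of size $\mathrm{poly}(r,q,\log(1/\xi))$ over a suitable finite gate set form approximate unitary $2q$-designs \cite{BHH16}. Thus a uniform seed of length $\mathrm{poly}(q)$ selects a circuit $U$ for which every monomial with equal degrees, at most $2q$, in $U$ and $\overline U$ has expectation within $\xi$ of its Haar value. Let the seed also multiply $U$ by a uniform $2^h$-th root of unity, where $2^h>2q$. Monomials with unequal degrees then have expectation zero, as they do for the Haar measure.

Take the seed of $U_{m,j}$ from the value at $(m,j)$ of a uniformly random polynomial of degree less than $4q$, over a binary field large enough to hold both seeds and indices. The unitaries are then $4q$-wise independent. The controlled unitary is implemented by computing the seed, applying the gates it selects and uncomputing it. The expectation of each monomial factorizes over at most $4q$ unitaries, so it lies within $4q\xi$ of its Haar value. The bound (\ref{eq:moment}) therefore grows by at most 1. By Markov's inequality,
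\[
\Pr(\|T\|>20\sqrt L)\le2N^2(0.81)^q\le2N^22^{-q/4}=2^{-2\mu-2\ell-\kappa}.
\]
A union bound over $m,m',\delta,z$ completes the proof.
\end{proof}

From now on we fix such a family, known to everyone, and put $\lambda=20/\sqrt L$. The key is a uniform pair $k=(a,b)\in\F_2^\ell\times\F_2^\ell$. It selects a Pauli operator $X^aZ^b$ on $C$, and with it an isometry from $D$ to $CD$,
\begin{equation}\label{eq:V}
V_{k,m}=\frac1{\sqrt L}\sum_jX^aZ^b\ket j\otimes U_{m,j}.
\end{equation}
The next lemma says that an attack which passes the test for the range of this isometry acts almost as a multiple of the identity. It also bounds the two ways of impersonating a user.

\begin{lemma}\label{lem:code}
{\rm(i)} For every operator $E$ on $CD$, with $\alpha(E)=\Tr E/(LN)$,
\begin{equation}
\E_k\left\|V_{k,m'}^\dagger EV_{k,m}-[m'=m]\,\alpha(E)I\right\|_2^2\le\frac{\lambda^2}{L}\|E\|_2^2 .
\end{equation}
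{\rm(ii)} A state independent of $k$ passes the test $V_{k,m}V_{k,m}^\dagger$ with probability $1/L$.

\noindent{\rm(iii)} Given $V_{k,m}\ket x$ for an unknown uniform basis state $\ket x$, no measurement finds $k$ with probability greater than $1/L$.
\end{lemma}

\begin{proof}
(i) Write $E=\sum_{\delta,z}X^\delta Z^z\otimes F_{\delta,z}$, so that $\|E\|_2^2=L\sum\|F_{\delta,z}\|_2^2$ and $\alpha(E)=\Tr F_{0,0}/N$. The operator inside the norm equals
\[
\sum_{\delta,z}(-1)^{a\cdot z+b\cdot\delta}\,\Gamma^{m',m}_{\delta,z}(F_{\delta,z}).
\]
Averaging its squared norm over $(a,b)$ removes all cross terms. What remains is at most $\lambda^2\sum\|F_{\delta,z}\|_2^2$.

(ii) A uniform Pauli operator depolarizes $C$, so $\E_kV_{k,m}V_{k,m}^\dagger=(I/L)\otimes L^{-1}\sum_jU_{m,j}U_{m,j}^\dagger=I/L$.

(iii) The state is $V_{k,m}V_{k,m}^\dagger/N\le I/N$. A measurement $\{M_k\}$ therefore succeeds with probability at most $L^{-2}\sum_k\Tr M_k/N=1/L$.
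\end{proof}

\subsection{Mutual authentication process}
\label{sec:auth}

Set
\begin{equation}
\ell=\lceil\log(1/\eps)\rceil+10,\quad n'=n+2\ell,\quad d=n'+\ell,\quad t=\ell+\lceil\log(2d)\rceil,\quad r=2t+d .
\end{equation}
We apply Lemma~\ref{lem:exp} with $\mu=0$ and $\kappa=r$. Its hypothesis holds because $r\ge50$ and $q\le16r$. We write $V_k$ for the isometry (\ref{eq:V}). The users authenticate each other as follows.

(1) Bob draws a uniform $r$-bit string $x=(x_1,x_2)$, where $x_1$ has $2t$ bits and $x_2$ has $d$ bits. He keeps $x$ and sends $V_k\ket x$ to Alice through Trent.

(2) Alice measures what she receives with the projectors $V_k\ket y\bra yV_k^\dagger$, for $y\in\{0,1\}^r$, and $I-V_kV_k^\dagger$. On the last outcome she rejects and stops. Otherwise she accepts Bob and keeps $y=(y_1,y_2)$.

(3) Alice proves her own identity by placing $k$ at the head of her reply. Bob will reject any reply that does not begin with $k$.

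In step (1) Trent may simply forward the qubits. He may also create Bell pairs between the users by entanglement swapping, as in Ref.~\cite{Yen09}, over which Bob teleports the state. These pairs need no test. Eve could perform the teleportation steps herself, so any cheating with the pairs is an attack on the channel.

\subsection{Communication process}
\label{sec:comm}

We use two standard hash functions. For nonzero $s\in\F_{2^d}$, let $h_s(y_2)$ be the first $n'$ bits of the field product $sy_2$. For $y_1=(u,v)\in\F_{2^t}^2$, and a string of fixed length at most $2d$ cut into blocks $B_1,B_2,\ldots\in\F_{2^t}$, let its tag be $v+\sum_{i\ge1}B_iu^i$. If $y_1$ is uniform, one tag reveals nothing about $u$. A valid tag for a different string can then be found with probability at most $2d/2^t\le1/L$, because $u$ must be a root of a nonzero polynomial of degree at most $2d$.

(1) Alice draws a uniform new key $k'$ of $2\ell$ bits and a uniform nonzero $s$. She computes
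\begin{equation}
c=(m,k')\oplus h_s(y_2),\qquad\tau=\mathrm{tag}_{y_1}(s,c).
\end{equation}
She sends the single reply $(k,s,c,\tau)$ over the public channel and outputs $k'$.

(2) Bob receives $(\hat k,\hat s,\hat c,\hat\tau)$. He accepts if $\hat k=k$ and $\hat\tau=\mathrm{tag}_{x_1}(\hat s,\hat c)$, and then outputs $\hat c\oplus h_{\hat s}(x_2)$.

Without interference $y=x$, and Bob obtains $(m,k')$. He sends $r+\ell=n+6\ell+2\lceil\log(2d)\rceil$ qubits. This proves all of Theorem~\ref{thm:main} except security. The communication is direct in the same sense as in Ref.~\cite{Yen09}: Alice's announcement is the message masked by measurement results from the same session.

The next session uses $k'$, and the errors of successive sessions add. Successful sessions thus consume no key on balance. After a failed session the users must turn to a spare key, and any number of spares can be sent as part of a message.

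Suppose finally that the users share keys only with Trent, as in Refs.~\cite{Lee06,Zhang07,Yen09}. Trent can introduce them by drawing $k$ and sending it to each under a one-time pad and a tag. Assume that he does so faithfully, and that he neither discloses nor otherwise uses these secrets until their first session has ended. This holds, for example, if he relays that session honestly and then studies his records. He is then covered by our definition, which gives $k$ to Eve at the end, so he learns neither $m$ nor $k'$. From the second session on, he may behave arbitrarily.

\section{Discussion and security analysis}

We first place the protocol beside the known alternatives and then prove that it is secure.

\subsection{Comparison with QKD and classical authentication}

Table~\ref{tab} lists ways of sending a secret, authenticated message with unconditional security when no authenticated channel is given. The two-message key distribution of Malavolta and Walter \cite{MW23} works in a different model, with one-way functions and an authenticated classical channel.

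\begin{table}[ht]
\centering
\caption{Initial key and interaction needed for an $n$-bit secret message.}
\label{tab}
\smallskip
\begin{tabular}{|l||c|c|}\hline
Method & Key bits & Transmissions\\ \hline\hline
Encryption with key recycling \cite{Por17,FS17} & at least $n$ & 2, with acknowledgment\\ \hline
QKD with Wegman--Carter tags \cite{WC81} & $O(\log n+\log(1/\eps))$ & $O(1)$\\ \hline
EPR pairs with purity testing \cite{BCGST} & $O(\log n+\log(1/\eps))$ & $O(1)$\\ \hline
QKD with interactive tags \cite{GN93,NSS06} & $O(\log(1/\eps))$ & $O(\log^*n)$\\ \hline
Theorem~\ref{thm:main} & $2\log(1/\eps)+O(1)$ & 2\\ \hline
Lower bound, Theorem~\ref{thm:lower} & $2\log(1/\eps)$ & any\\ \hline
\end{tabular}
\end{table}

One could also remove the dependence on $n$ by sending the control register of the test of Ref.~\cite{AHL14} through a quantum authentication code. We have not seen this combination stated, and it does not reach the optimal key length. The code needs further key beyond the pad. Moreover, the generic conversion of the test's error probability into a trace distance loses a square root. Lemma~\ref{lem:code} avoids the first cost, and the fourth step of Sec.~\ref{sec:security} avoids the second.

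The $\log n$ in the Wegman--Carter row cannot be removed by better classical tags \cite{GN93}. Here is a short argument for a perfectly correct classical scheme with one transmission and $K$ keys. For each string $c$ and message $m$, let $A(c,m)$ be the set of keys under which Bob certainly decodes $c$ as $m$. Suppose that for some $m$, every set $A(c,m)$ equals a set $A(c',m')$ with $m'\ne m$. Then Eve forges with certainty by replacing $c$ with $c'$. So if $\eps<1$, each message has a set of keys of its own. Hence $2^n\le2^K$, and the key has at least $\log n$ bits. Quantum tags escape this bound.

\begin{theorem}\label{thm:mac}
For every $n\ge1$ and $0<\eps<1$, a public $n$-bit message can be authenticated in one transmission, with perfect correctness and forging probability at most $\eps$, using $2\lceil\log(1/\eps)\rceil+18$ key bits. The tag has $O(\log(2n/\eps))$ qubits, and the circuits have size polynomial in $n$ and $\log(1/\eps)$.
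\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:exp} with $\ell=\lceil\log(1/\eps)\rceil+9$, $\mu=n$, $\kappa=n+\ell$ and $r=\log(n+\ell)+O(1)$. Alice sends $m$ and $V_{k,m}\ket x$ for a uniform $x$. Bob accepts a received message $m'$ if the tag passes the test $V_{k,m'}V_{k,m'}^\dagger$. An impostor who has seen nothing succeeds with probability $1/L$, by Lemma~\ref{lem:code}(ii).

A substitution is described by Kraus operators $E_{m',e}$, where $m'$ is the message Eve delivers and $\sum_{m',e}\|E_{m',e}\|_2^2=LN$. By Lemma~\ref{lem:code}(i), it succeeds with probability
\[
\frac1N\sum_{m'\ne m}\sum_e\E_k\|V_{k,m'}^\dagger E_{m',e}V_{k,m}\|_2^2\le\lambda^2=\frac{400}{L}\le\eps.\qedhere
\]
\end{proof}

For fixed $\eps$, the saving over classical schemes is unbounded as $n$ grows. This answers the question of Ref.~\cite{NF20} affirmatively. Our tags are mixed states, so they lie outside the class excluded there.

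\subsection{Security analysis}
\label{sec:security}

We complete the proof of Theorem~\ref{thm:main} by turning the real experiment into an ideal one in four steps. Each of the first three overrides a user's decision on a certain classical event. Such a step changes Eve's final state, in trace distance, by at most the probability of that event.

\emph{First, we make Alice reject if Bob has not yet started.} In that case the state she receives is independent of $k$. By Lemma~\ref{lem:code}(ii), the cost is at most $1/L$.

\emph{Second, we make Bob reject if Alice has not yet accepted.} This matters only if Eve produces $k$ after seeing just Bob's state and possibly a rejection by Alice. Consider a guesser who receives Bob's state and runs Eve, but discards anything she hands to Alice and reports a rejection. For each $k$, the unnormalized state that Eve holds after a true rejection is at most, in operator order, the state she holds in this simulation. The guesser therefore finds $k$ at least as often as the event occurs. By Lemma~\ref{lem:code}(iii), the cost is at most $1/L$.

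After these two changes, Bob's state is the only thing depending on $k$ or $x$ that Eve sees before Alice measures. Consider the branch in which Eve receives that state and later hands a register to Alice. We may let Eve keep a purification, so her action on this branch is an operator $\sum_eE_e\otimes\ket e$. Here the $\ket e$ are orthonormal states of her memory, and the $E_e$ are operators on $CD$, independent of $k$ and $x$, with $\sum_eE_e^\dagger E_e\le I$. Her choice of $m$ is read from her memory. When Alice accepts with outcome $y$, this memory is in the unnormalized state
\begin{equation}\label{eq:split}
\ket{\psi_{k,x,y}}=\sum_e\bra yV_k^\dagger E_eV_k\ket x\,\ket e=[y=x]\,\ket\alpha+\ket{w_{k,x,y}},
\end{equation}
where $\ket\alpha=\sum_e\alpha(E_e)\ket e$ and the equation defines $\ket{w_{k,x,y}}$. The vector $\ket\alpha$ depends on neither $k$ nor $x$. Since $\sum_e\|E_e\|_2^2\le LN$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:code}(i) give
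\begin{equation}\label{eq:small}
\|\alpha\|\le1,\qquad\E_{k,x}\sum_y\|w_{k,x,y}\|^2\le\lambda^2 .
\end{equation}
The remaining steps affect only the branch in which Alice accepts.

\emph{Third, we make Bob reject if $y\ne x$ or $(\hat s,\hat c)\ne(s,c)$.} For fixed $k,x,y$, the event that he would have accepted in such a case is described by an operator $0\le M_{k,x,y}\le I$ on Eve's memory. Let $P$ be its total probability. The triangle inequality and Eqs.~(\ref{eq:split}) and (\ref{eq:small}) give
\[
\sqrt P=\Big(\E_{k,x}\sum_y\big\|M_{k,x,y}^{1/2}\ket{\psi_{k,x,y}}\big\|^2\Big)^{1/2}\le\big(\E_{k,x}\bra\alpha M_{k,x,x}\ket\alpha\big)^{1/2}+\lambda .
\]
The last expectation is $\|\alpha\|^2$ times the probability of a forgery when $y=x$ and Eve's memory is independent of $k$ and $x$. In that situation she learns about $x_1$ only through one tag, so the expectation is at most $1/L$. The cost is thus $P\le(L^{-1/2}+\lambda)^2=441/L$. From now on Bob outputs $(m,k')$ whenever he accepts.

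\emph{Fourth, we replace the mask $h_s(y_2)$ by an independent uniform string,} while an accepting Bob still outputs $(m,k')$. The rest of the experiment is a fixed operation on Eve's memory, the mask and the classical data $(k,s,y_1,[y=x])$. It suffices to bound the change in their joint state. The part with $y\ne x$ contributes at most its probability, which is $\E_{k,x}\sum_{y\ne x}\|w_{k,x,y}\|^2$.

For the part with $y=x$, fix $k$, $x_1$ and $s$. Write $w_{x_2}=w_{k,x,x}$, and for $p\in\{0,1\}^{n'}$ put $\Delta_p(x_2)=[h_s(x_2)=p]-2^{-n'}$. The two states differ by
\begin{equation}
\sum_p\ket p\bra p\otimes\E_{x_2}\,\Delta_p(x_2)\,\big(\ket\alpha+\ket{w_{x_2}}\big)\big(\bra\alpha+\bra{w_{x_2}}\big).
\end{equation}
The term in $\ket\alpha\bra\alpha$ vanishes, because $h_s(x_2)$ is uniform for $s\ne0$. The term in $\ket{w_{x_2}}\bra{w_{x_2}}$ is a difference of two positive operators of trace $\E_{x_2}\|w_{x_2}\|^2$, so it contributes at most that amount. After averaging over $k$ and $x_1$, this term and the part with $y\ne x$ together contribute at most $\lambda^2$.

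The two cross terms contribute at most $\sum_p\|\zeta_p\|$, where $\ket{\zeta_p}=\E_{x_2}\Delta_p(x_2)\ket{w_{x_2}}$. A direct estimate gives only $O(\lambda)$, which would double the key length. We use instead that $s$ is drawn after Eve has acted. Any two distinct strings collide under $h_s$ with the same probability $\nu=(2^\ell-1)/(2^d-1)\le2^{-n'}$. Also $\sum_p\Delta_p(x_2)\Delta_p(x_2')=[h_s(x_2)=h_s(x_2')]-2^{-n'}$. Hence
\[
\E_s\sum_p\|\zeta_p\|^2=2^{-2d}\Big((1-\nu)\sum_{x_2}\|w_{x_2}\|^2+(\nu-2^{-n'})\Big\|\sum_{x_2}w_{x_2}\Big\|^2\Big)\le2^{-d}\,\E_{x_2}\|w_{x_2}\|^2 .
\]
The Cauchy--Schwarz inequality and Eq.~(\ref{eq:small}) now give
\[
\E_{k,x_1,s}\sum_p\|\zeta_p\|\le2^{(n'-d)/2}\lambda=\frac{20}{L}.
\]
The fourth step therefore costs at most $\lambda^2+20/L=420/L$.

In the resulting experiment $c$ is uniform and independent of $(m,k')$. A simulator can draw $k,x,s,c$ itself, carry out Alice's measurement, compute the tag and make both users' decisions, all without seeing $m$ or $k'$. By the first two steps, its decisions obey the two rules on who may accept. This is an ideal experiment, and its distance from the real one is at most
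\begin{equation}
\frac{1+1+441+420}{L}<2^{10-\ell}\le\eps .
\end{equation}
This proves Theorem~\ref{thm:main}.\qed

\section{Conclusion}

We have shown that QDC with mutual authentication requires $2\log(1/\eps)$ bits of classical key, and that a constant number of further bits suffices for a message of any length, with one transmission in each direction. The protocol needs neither a direct link nor an authenticated channel, and it renews its own key. It withstands every attack by a relay who does not know that key, and an authenticator who supplies the first key need be trusted for one session only. The same encoding authenticates public messages in one transmission with a key that no classical scheme can match for long messages. We leave open a deterministic construction of twisted expanders with $\lambda=O(L^{-1/2})$, the exact additive constant, and the optimal key size when the users share entanglement in place of classical bits.

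\end{document}
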